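\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TMAJ}{\mathsf{3\textrm{-}MAJ}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\av}[1]{\bigl\langle #1 \bigr\rangle}
\newcommand{\etal}{\textit{et al.}}

\begin{document}

\title{A short proof of the bounds for the randomized decision tree\\
complexity of recursive majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magniez, Nayak, Santha, Sherman, Tardos, and Xiao showed that the randomized
decision tree complexity of recursive 3-majority of height~$h$, with
error~$\delta$, lies between $(1/2-\delta)\cdot 2.57143^h$ and
$1.007\cdot 2.64944^h$. Their lower bound depends on a computer optimization
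over decision trees on $81$ variables. We give a short, computer-free proof of
both bounds. The lower bound comes from an induction that removes one level at
a time, and from one elementary inequality in three real variables. The upper
bound comes from a shorter analysis of their algorithm. With other parameters
and seven lines of arithmetic, the same induction gives the lower bound
$\frac35(1-2\delta)\cdot 2.62^h$, which improves on the base $2.596$ due to
G\"o\"os and Jayram.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A \emph{deterministic decision tree} reads bits of its input one at a time,
choosing each position in the light of the earlier answers, and then outputs a
bit. A \emph{randomized decision tree} is a probability distribution over
deterministic ones. Its \emph{cost} on an input is the expected number of bits
it reads. For a boolean function~$f$, let $\rR_\delta(f)$ be the least
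worst-case cost of a randomized decision tree that, on every input~$x$, outputs
$f(x)$ with probability at least $1-\delta$.

The recursive majority function $\TMAJ_h$ is computed by the complete ternary
tree of height~$h$, with a majority gate at each internal node and a separate
variable at each leaf. A deterministic algorithm may be forced to read all
$3^h$ variables, while evaluating the children of each gate in random order
costs at most $(8/3)^h$. Saks and Wigderson~\cite{SW86} noted that the base
$8/3$ is not optimal, and the correct base is still unknown.

Jayram, Kumar, and Sivakumar~\cite{JKS03} proved the lower bound
$(1-2\delta)(7/3)^h$; see also Landau \etal~\cite{LNPV06}. The base was raised
to $5/2$ by Magniez, Nayak, Santha, and Xiao~\cite{MNSX11}, and to $2.55$ by
Leonardos~\cite{Leo13}. The subject of this note is the result that came next.

\begin{theorem}[Magniez, Nayak, Santha, Sherman, Tardos, Xiao~\cite{MNSSTX16}]
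\label{thm-main}
For every $h\ge0$ and $\delta\in[0,1/2]$,
\[
(1/2-\delta)\cdot 2.57143^h \quad\le\quad \rR_\delta(\TMAJ_h)
\quad\le\quad 1.007\cdot 2.64944^h \enspace.
\]
\end{theorem}

The original proof of the lower bound combines a recurrence from~\cite{JKS03},
an encoding that spans four levels of the formula, and a dynamic program over
$246{,}792$ classes of configurations. G\"o\"os and Jayram~\cite{GJ16} later
obtained an asymptotic lower bound with base $2.596$. They prove a composition
theorem for conical juntas, and apply it to linear programming dual solutions
found by computer for formulae of up to three levels. Al-Dhalaan and
Ben-David~\cite{AB26} recently showed that the zero-error and bounded-error
bases coincide, and they list $2.596$ and $2.650$ as the best bounds known.

We prove Theorem~\ref{thm-main} from first principles, without examining the
decision trees of any formula with more than one variable in the lower bound.
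The method also yields a stronger statement.

\begin{theorem}
\label{thm-stronger}
For every $h\ge0$ and $\delta\in[0,1/2]$, we have
$\rR_\delta(\TMAJ_h)\ge\frac35(1-2\delta)\cdot 2.62^h$.
\end{theorem}

\textbf{The lower bound.}
Let $\mu_0$ and $\mu_1$ be the usual hard distributions on $0$-inputs and
$1$-inputs. We show that \emph{any} decision tree, whether or not it computes
the function, has average cost under $\mu_0$ at least $\lambda^h$ times the
progress it makes in telling $\mu_0$ from~$\mu_1$. If progress means total
variation distance, this fails for every $\lambda>5/2$, already at height one.
The tree that stops when its first bit is~$0$, and otherwise reads everything,
has average cost $5/3$ and achieves distance $2/3$. Our one new idea is to use
an asymmetric measure of progress, which gives less credit for stopping on weak
evidence for~$0$. A single level then suffices to reach
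$\lambda=2+1/\sqrt3>2.577$.

The other ingredients have precedents. The hard distributions, the restriction
to one subformula while the others are sampled, and the split of the base as
$2+q$ come from~\cite{JKS03}. Evaluating a divergence on product sets is
familiar from the Hellinger distance arguments of Bar-Yossef
\etal~\cite{BJKS04}. Replacing a tree by weighted subcubes is the viewpoint of
Jain and Klauck~\cite{JK10} and of~\cite{GJ16}. As in~\cite{GJ16}, our argument
also makes use of inputs outside the hard distributions.

\textbf{The algorithm.}
For the upper bound we keep the algorithm of Magniez
\etal~\cite{MNSX11,MNSSTX16}, and arrive at their recurrences. Only the
presentation and the analysis change. We merge their two procedures into one,
and count the recursive calls that it \emph{avoids}. Three short observations
then replace their tables of cases.

\textbf{Organization.}
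Section~\ref{sec-prelim} fixes notation. The lower bound of
Theorem~\ref{thm-main} is proved in Section~\ref{sec-first}, and the upper
bound in Section~\ref{sec-algo}. Section~\ref{sec-further} is needed only for
Theorem~\ref{thm-stronger}.

\section{Preliminaries}
\label{sec-prelim}

Whenever $i\in\{1,2,3\}$, the letters $j$ and $k$ denote the other two indices.

\subsection{Weighted Partitions}

A \emph{subcube} $\gamma\subseteq\zo^n$ is obtained by fixing some of the
variables, and $|\gamma|$ denotes the number of variables fixed. A
\emph{weighted partition} gives each subcube a weight $w(\gamma)\ge0$, so that
$\sum_{\gamma\ni x}w(\gamma)=1$ for every~$x$. For example, $w(\gamma)$ may be
the probability that $\gamma$ is the set of inputs reaching some leaf of a
randomized decision tree. When $w$ is understood, we write
$\av{\phi}=\sum_\gamma w(\gamma)\phi(\gamma)$. Averaging the defining condition
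over~$x$ gives
\begin{equation}
\label{eq-mass}
\av{\nu(\gamma)}=1\qquad\text{for every probability distribution $\nu$ on $\zo^n$.}
\end{equation}

Suppose the variables are divided into three blocks, so that each subcube is a
product $\gamma=\gamma_1\times\gamma_2\times\gamma_3$. Given distributions
$\nu_j,\nu_k$ on blocks $j$ and~$k$, put
\begin{equation}
\label{eq-restrict}
w'(\sigma)\quad=\quad\sum_{\gamma\,:\,\gamma_i=\sigma}
w(\gamma)\,\nu_j(\gamma_j)\,\nu_k(\gamma_k)\enspace.
\end{equation}
Then $w'$ is a weighted partition for block~$i$. To see this, apply
Eq.~\eqref{eq-mass} to the product of $\nu_j$, $\nu_k$, and a point mass on
block~$i$.

\subsection{The Hard Distributions}

For $c\in\zo$, let $\mu_c^0$ be the point mass on the bit~$c$. To sample from
$\mu_c^h$ with $h\ge1$, choose one of the three subformulae of the root
uniformly. Draw its variables from $\mu_{1-c}^{h-1}$, and those of the other
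two from $\mu_c^{h-1}$, all independently. Every input in the support of
$\mu_c^h$ has value~$c$. Complementing all variables exchanges $\mu_0^h$
and~$\mu_1^h$. We drop the superscript when it equals~$h$.

\section{Lower Bounds}
\label{sec-lb}

\subsection{A One-Level Induction}
\label{sec-first}

For parameters $\beta\in[0,1]$ and $\kappa\ge1$, and for $x,y\ge0$, let
\[
G(x,y)\quad=\quad(1-\beta)\min\{x,y\}+\beta\min\{x,\kappa y\}\enspace.
\]
This function is continuous, non-decreasing, concave, and homogeneous of degree
one. It is therefore \emph{superadditive}: $G(x+x',y+y')\ge G(x,y)+G(x',y')$.
Also $G(1,1)=1$ and $G(1,0)=G(0,1)=0$. Our measure of progress is
$1-\av{G(\mu_0(\gamma),\mu_1(\gamma))}$. For $\beta=0$ it is the total
variation distance between the two distributions of the leaf reached.

\begin{definition}
We say that $G$ \emph{has rate} $\lambda>0$ if, for all $t_1,t_2,t_3\ge0$,
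\begin{equation}
\label{eq-rate}
\sum_{i=1}^3\Bigl[(t_j+t_k)\,G(1,t_i)+G(t_i,1)\Bigr]
\quad\le\quad\lambda\,G(e_1,e_2)+9-3\lambda\enspace,
\end{equation}
where $e_1=t_1+t_2+t_3$ and $e_2=t_1t_2+t_1t_3+t_2t_3$.
\end{definition}

\begin{theorem}
\label{thm-rate}
If $G$ has rate $\lambda$, then
$\rR_\delta(\TMAJ_h)\ge(1-\beta)(1-2\delta)\,\lambda^h$ for all $h\ge0$ and
$\delta\in[0,1/2]$.
\end{theorem}

\begin{proof}
We show by induction on $h$ that, for every weighted partition of $\zo^{3^h}$
and both $c\in\zo$,
\begin{equation}
\label{eq-induction}
\av{|\gamma|\,\mu_c(\gamma)}\quad\ge\quad
\lambda^h\Bigl(1-\av{G(\mu_c(\gamma),\mu_{1-c}(\gamma))}\Bigr)\enspace.
\end{equation}
For $h=0$, both sides equal $1-w(\zo)$.

Let $h\ge1$. By symmetry we may take $c=0$. Write
$a_i=\mu_0^{h-1}(\gamma_i)$ and $b_i=\mu_1^{h-1}(\gamma_i)$, so that
\[
3\mu_0(\gamma)=\sum_i b_ia_ja_k\qquad\text{and}\qquad
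3\mu_1(\gamma)=\sum_i a_ib_jb_k\enspace.
\]
For each $i$, apply the induction hypothesis to the three weighted partitions
in Eq.~\eqref{eq-restrict} for which $(\nu_j,\nu_k)$ are the hard distributions
with values $(0,1)$, $(1,0)$, and $(0,0)$. Use $c=0$ for the first two and
$c=1$ for the third. This gives
\begin{align*}
\av{|\gamma_i|\,a_ia_jb_k}&\quad\ge\quad\lambda^{h-1}\bigl(1-\av{G(a_i,b_i)\,a_jb_k}\bigr)\enspace,\\
\av{|\gamma_i|\,a_ib_ja_k}&\quad\ge\quad\lambda^{h-1}\bigl(1-\av{G(a_i,b_i)\,b_ja_k}\bigr)\enspace,\\
\av{|\gamma_i|\,b_ia_ja_k}&\quad\ge\quad\lambda^{h-1}\bigl(1-\av{G(b_i,a_i)\,a_ja_k}\bigr)\enspace.
\end{align*}
Since $|\gamma|=\sum_i|\gamma_i|$, these nine inequalities add up to
\[
3\av{|\gamma|\,\mu_0(\gamma)}\ \ge\ \lambda^{h-1}\bigl(9-\av{Q}\bigr)\enspace,
\quad\text{where}\quad
Q=\sum_i\Bigl[G(a_i,b_i)(a_jb_k+b_ja_k)+G(b_i,a_i)\,a_ja_k\Bigr]\enspace.
\]
Now put $t_i=b_i/a_i$ in Eq.~\eqref{eq-rate} and multiply by $a_1a_2a_3$. By
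homogeneity, and by continuity if some $a_i$ is zero,
\[
Q\quad\le\quad3\lambda\,G(\mu_0(\gamma),\mu_1(\gamma))+(9-3\lambda)\,a_1a_2a_3\enspace.
\]
The product $a_1a_2a_3$ is the probability of $\gamma$ when all three blocks
are drawn independently from $\mu_0^{h-1}$. So $\av{a_1a_2a_3}=1$ by
Eq.~\eqref{eq-mass}. Hence
$9-\av{Q}\ge3\lambda\bigl(1-\av{G(\mu_0(\gamma),\mu_1(\gamma))}\bigr)$, which
proves Eq.~\eqref{eq-induction}.

Finally, take a randomized decision tree for $\TMAJ_h$ with error at
most~$\delta$, and let $w$ be its weighted partition. Its worst-case cost is at
least $\av{|\gamma|\,\mu_0(\gamma)}$. Let $p_c$ be the probability that it
outputs~$0$ on an input from~$\mu_c$, so that $p_0-p_1\ge1-2\delta$. Use
$G(x,y)\le x$ at the leaves labeled~$1$, and $G(x,y)\le\beta x+(1-\beta)y$ at
the leaves labeled~$0$. We get
\[
\av{G(\mu_0(\gamma),\mu_1(\gamma))}\quad\le\quad(1-p_0)+\beta p_0+(1-\beta)p_1
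\quad\le\quad1-(1-\beta)(1-2\delta)\enspace,
\]
and Eq.~\eqref{eq-induction} completes the proof.
\end{proof}

\begin{lemma}
\label{lem-sqrt3}
For $\beta=2-\sqrt3$ and $\kappa=2$, the function $G$ has rate $2+1/\sqrt3$.
\end{lemma}

\begin{proof}
Let $q=1/\sqrt3$ and $\lambda=2+q$, so that $9-3\lambda=1+\beta$. By
homogeneity and superadditivity, $\sum_i(t_j+t_k)\,G(1,t_i)\le G(2e_1,2e_2)
=2G(e_1,e_2)$. It remains to show that
\begin{equation}
\label{eq-small}
G(t_1,1)+G(t_2,1)+G(t_3,1)\quad\le\quad q\,G(e_1,e_2)+1+\beta\enspace.
\end{equation}
The function $G(t,1)$ takes the values $0,\,1,\,1+\beta$ at $t=0,1,2$. It is
affine between these points and constant for $t\ge2$. The right side of
Eq.~\eqref{eq-small} is concave and non-decreasing in each $t_i$ separately,
because $e_1$ and $e_2$ are affine and non-decreasing in~$t_i$. Treating the
variables one at a time, we may thus assume that each $t_i$ is $0$, $1$,
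or~$2$.

If at most one $t_i$ is nonzero, the left side is at most $1+\beta$ and we are
done. Otherwise, changing a $2$ to a $1$ lowers the left side by~$\beta$. It
lowers both $e_1$ and $e_2$ by at least~$1$, so by superadditivity it lowers
the right side by at least $q\,G(1,1)=q>\beta$. Up to symmetry, this leaves
only $(1,1,0)$ and $(1,1,1)$. At these points Eq.~\eqref{eq-small} reads
$2\le(1+q)(1+\beta)$ and $3\le3q+1+\beta$. Both hold with equality.
\end{proof}

\begin{corollary}
\label{cor-lower}
$\rR_\delta(\TMAJ_h)\ge(\sqrt3-1)(1-2\delta)\bigl(2+1/\sqrt3\bigr)^h$.
\end{corollary}

As $\sqrt3-1>1/2$ and $2+1/\sqrt3>2.577$, this proves the lower bound in
Theorem~\ref{thm-main}.

\subsection{A Larger Base}
\label{sec-further}

The first step in the proof of Lemma~\ref{lem-sqrt3} gives something away.
Working with Eq.~\eqref{eq-rate} directly costs a few more cases, and leads to
a better rate.

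\begin{lemma}
\label{lem-262}
For $\beta=2/5$ and $\kappa=4/3$, the function $G$ has rate $2.62$.
\end{lemma}

\begin{proof}
Here $G(x,y)=\min\{x,\ (2x+3y)/5,\ 17y/15\}$ and $9-3\lambda=1.14$. Fix $t_j$
and $t_k$, and let $s=t_j+t_k$. As functions of $t_i$, the two sides of
Eq.~\eqref{eq-rate} behave as follows.
\begin{itemize}
\item The left side is affine on each of $[0,\frac34]$, $[\frac34,1]$,
$[1,\frac43]$, and $[\frac43,\infty)$. Its slope on the last interval is
$G(1,t_j)+G(1,t_k)\le2G(1,s)$, and on $[1,\frac43]$ the slope is larger
by~$\beta$.
\item The right side is concave. By superadditivity, its slope is everywhere at
least $2.62\,G(1,s)$.
\end{itemize}
We may therefore assume that each $t_i$ lies in $\{0,\frac34,1,\frac43\}$. If
at most one is nonzero, the left side is at most $17/15<1.14$. Otherwise
$s\ge\frac34$ for every~$i$, and $0.62\,G(1,s)\ge0.62\cdot0.85>\beta$. The right
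side then grows faster than the left on $[1,\frac43]$, so we may replace each
$\frac43$ by~$1$. Up to symmetry, seven triples remain.
\[
\begin{array}{|c|l|l|l|l|l|}
\hline
(t_1,t_2,t_3)&e_1&e_2&G(e_1,e_2)&\text{left side}&\text{right side}\\
\hline
(3/4,\,3/4,\,0)&1.5&0.5625&0.6375&2.775&2.81025\\
(1,\,3/4,\,0)&1.75&0.75&0.85&3.35&3.367\\
(1,\,1,\,0)&2&1&17/15&4&4.109\ldots\\
(3/4,\,3/4,\,3/4)&2.25&1.6875&1.9125&6.075&6.15075\\
(1,\,3/4,\,3/4)&2.5&2.0625&2.2375&6.975&7.00225\\
(1,\,1,\,3/4)&2.75&2.5&2.6&7.95&7.952\\
(1,\,1,\,1)&3&3&3&9&9\\
\hline
\end{array}
\]
Eq.~\eqref{eq-rate} holds in every row.
\end{proof}

Theorem~\ref{thm-stronger} follows from Theorem~\ref{thm-rate} and
Lemma~\ref{lem-262}.

\section{The Depth-Two Algorithm}
\label{sec-algo}

We now describe the zero-error algorithm of~\cite{MNSSTX16} as one recursive
procedure that finds the value of a node~$v$. It is called in two situations.
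We \emph{evaluate} $v$ when nothing below $v$ has been read. We \emph{finish}
$v$ when one child has been evaluated and nothing below the other two has been
read. Finishing a node whose value is already known does nothing. To
\emph{probe} a node is to evaluate a uniformly random child of it. In
comparisons, a node stands for its value.

If $v$ is a leaf, the procedure reads it. If $v$ has height one, the procedure
reads the unread children in random order until two children are known to
agree. At greater heights it runs as follows.
\begin{enumerate}
\item Order the children of $v$ uniformly at random as $y_1,y_2,y_3$, subject
to $y_1$ being the known child if there is one. Probe $y_1$ unless it is known,
and probe~$y_2$. For $i=1,2$, the \emph{opinion} $o_i$ is the result of the
probe until $y_i$ is known, and is the value of $y_i$ from then on.
\item For $i=1,2$ in turn: if $o_1=o_2$, finish $y_i$.
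\item If $o_1=o_2$, return $o_1$.
\item Evaluate $y_3$, and finish the child $y_i$, $i\in\{1,2\}$, whose opinion
equals~$y_3$. If $y_i=y_3$, return this value. Otherwise finish $y_{3-i}$ and
return its value.
\end{enumerate}
Step~3 returns only when $y_1$ and $y_2$ are both known and equal. Step~4
returns either the common value of two children, or the value of the third
child when two disagree. So the procedure never errs.

Set $T_0=1$, $T_1=8/3$, $S_1=3/2$, and $F_1=2$. For $h\ge1$, let
$U_h=T_{h-1}+(2S_h+F_h)/3$ and
\[
F_{h+1}=T_h+U_h\,,\qquad
S_{h+1}=T_h+U_h-\frac{T_h+S_h}{3}\,,\qquad
T_{h+1}=T_h+2U_h-\frac{4T_h+10S_h}{27}\enspace.
\]

\begin{lemma}
\label{lem-cost}
On every input, evaluating a node of height $h$ has expected cost at
most~$T_h$. For $h\ge1$, finishing it has expected cost at most~$F_h$, and at
most $S_h$ if the known child has the same value as the node.
\end{lemma}

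\begin{proof}
The cases $h\le1$ are immediate. Assume the lemma up to height $h\ge1$. The
quantities defined up to that height bound costs, so they are nonnegative.
Moreover $5S_h\le4T_h$. This is clear for $h=1$, and for $h\ge2$ it follows
from $4T_h-5S_h=3U_{h-1}+(2T_{h-1}+5S_{h-1})/27$.

Let $v$ have height $h+1$. Under each child $y$ of $v$, mark two children of
$y$ that have the same value as~$y$. Call $y_i$ \emph{reliable} if it is known
at the start or its probe hits a marked node. A reliable child has a correct
opinion. Each probe hits a marked node with probability $2/3$, independently of
the ordering and of the other probe.

Once the ordering and the probed positions are fixed, the input determines
which recursive calls are made. By induction we may charge $T_{h-1}$ for a
probe and $T_h$ for evaluating~$y_3$. For finishing a probed child we charge
$S_h$ if it is reliable, and $F_h$ if not. If every possible call were made,
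the expected charge would be $T_h+2U_h$ for evaluating~$v$, and $T_h+U_h$ for
finishing it. This already gives the bound~$F_{h+1}$. For the other two bounds
we subtract the following savings.
\begin{itemize}
\item[(a)] If $y_1=y_2$ and both are reliable, step~3 returns and $y_3$ is
never evaluated. This saves~$T_h$.
\item[(b)] If $y_1\ne y_2=y_3$ and $y_1,y_2$ are reliable, step~2 does nothing
and step~4 finishes only~$y_2$. When we are evaluating $v$, this saves~$S_h$.
\item[(c)] If $y_2\ne y_1=y_3$ and $y_2$ is reliable, then $y_2$ is never
finished, which saves~$S_h$. Indeed, either $o_1$ is correct from the start, or
step~2 corrects it. In both cases step~4 then selects $y_1$ and returns.
\end{itemize}
Suppose that one child of $v$ differs from the other two. When we evaluate $v$,
it is equally likely to be any of $y_1,y_2,y_3$. When we finish $v$ from a
child that agrees with~$v$, it is equally likely to be $y_2$ or~$y_3$. The
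expected savings are therefore at least
\[
\frac13\Bigl(\frac49T_h+\frac49S_h+\frac23S_h\Bigr)=\frac{4T_h+10S_h}{27}
\qquad\text{and}\qquad
\frac12\Bigl(\frac23T_h+\frac23S_h\Bigr)=\frac{T_h+S_h}{3}\enspace,
\]
respectively. If all three children agree, (a) alone saves $\frac49T_h$ and
$\frac23T_h$ in expectation. These amounts are no smaller, since
$5S_h\le4T_h$.
\end{proof}

\begin{theorem}
\label{thm-upper}
For all $h\ge0$, we have $T_h\le1.007\,\alpha^h$, where $\alpha=2.64944$.
\end{theorem}

\begin{proof}
Eliminating $F_h$ gives $(T_1,S_1,U_1)=(8/3,\,3/2,\,8/3)$ and, for $h\ge1$,
\[
\begin{pmatrix}T_{h+1}\\S_{h+1}\\U_{h+1}\end{pmatrix}
\quad=\quad
\begin{pmatrix}23/27&-10/27&2\\2/3&-1/3&1\\16/9&-2/9&1\end{pmatrix}
\begin{pmatrix}T_h\\S_h\\U_h\end{pmatrix}\enspace.
\]
The matrix has characteristic polynomial
$z^3-\frac{41}{27}z^2-\frac{77}{27}z-\frac{31}{81}$. By the Cayley--Hamilton
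theorem,
\[
81\,T_{h+3}\quad=\quad123\,T_{h+2}+231\,T_{h+1}+31\,T_h\qquad(h\ge1)\enspace.
\]
The coefficients are positive, and
$123\alpha^2+231\alpha+31<1506.424<81\alpha^3$. By induction, it is enough to
check the bound for $h\le3$. It is trivial for $h=0$. The values $T_1=8/3$,
$T_2=571/81$, and $T_3=40880/2187$ are below $2.667$, $7.05$, and $18.7$. These
numbers are in turn below $1.007\alpha$, $1.007\alpha^2$, and $1.007\alpha^3$.
\end{proof}

Since $\rR_\delta(\TMAJ_h)\le\rR_0(\TMAJ_h)\le T_h$, the proof of
Theorem~\ref{thm-main} is complete.

\section{Concluding remarks}

We have seen that one level of the formula is enough to prove the lower bound
of Magniez \etal, and to improve on it, once progress is measured
asymmetrically. The true base now lies between $2.62$ and $2.64944$.

Eq.~\eqref{eq-rate} alone cannot close this gap. The triple $(2,0,0)$ forces
$G(2,1)\le9-3\lambda$, and the triple $(1,1,0)$ forces
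$4\le\lambda G(2,1)+9-3\lambda$. Together these give
$\lambda\le1+\sqrt{8/3}<2.633$. We end with two questions.
\begin{enumerate}
\item Does an induction that carries several measures of progress at once give
a larger base?
\item Eq.~\eqref{eq-induction} holds for all weighted partitions, and not only
for those that come from decision trees. Is the optimal base the same in the
two models?
\end{enumerate}

\begin{thebibliography}{MNS$^+$16}

\bibitem[AB26]{AB26}
B.~Al-Dhalaan and S.~Ben-David.
Monte Carlo to Las Vegas for recursively composed functions.
arXiv:2601.08073, 2026.

\bibitem[BJKS04]{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{Journal of Computer and System Sciences}, 68(4):702--732, 2004.

\bibitem[GJ16]{GJ16}
M.~G\"o\"os and T.~S. Jayram.
A composition theorem for conical juntas.
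In \emph{Proc.\ 31st Conference on Computational Complexity}, LIPIcs 50,
5:1--5:16, 2016.

\bibitem[JK10]{JK10}
R.~Jain and H.~Klauck.
The partition bound for classical communication complexity and query complexity.
In \emph{Proc.\ 25th Conference on Computational Complexity}, 2010.

\bibitem[JKS03]{JKS03}
T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
Two applications of information complexity.
In \emph{Proc.\ 35th STOC}, 2003.

\bibitem[Leo13]{Leo13}
N.~Leonardos.
An improved lower bound for the randomized decision tree complexity of
recursive majority.
In \emph{Proc.\ 40th ICALP}, 2013.

\bibitem[LNPV06]{LNPV06}
I.~Landau, A.~Nachmias, Y.~Peres, and S.~Vanniasegaram.
The lower bound for evaluating a recursive ternary majority function: an
entropy-free proof.
Technical report, University of California, Berkeley, 2006.

\bibitem[MNS$^+$16]{MNSSTX16}
F.~Magniez, A.~Nayak, M.~Santha, J.~Sherman, G.~Tardos, and D.~Xiao.
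Improved bounds for the randomized decision tree complexity of recursive
majority.
\emph{Random Structures \& Algorithms}, 48(3):612--638, 2016. arXiv:1309.7565.

\bibitem[MNSX11]{MNSX11}
F.~Magniez, A.~Nayak, M.~Santha, and D.~Xiao.
Improved bounds for the randomized decision tree complexity of recursive
majority.
In \emph{Proc.\ 38th ICALP}, 2011.

\bibitem[SW86]{SW86}
M.~Saks and A.~Wigderson.
Probabilistic Boolean decision trees and the complexity of evaluating game trees.
In \emph{Proc.\ 27th FOCS}, 1986.

\end{thebibliography}

\end{document}
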